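\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,mathtools}
\usepackage[margin=1.05in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Mod}[1]{\ (\textup{mod}\ #1)}
\newcommand{\Zag}{\mathscr{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hf}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator*{\mean}{mean}

\begin{document}

\title[The cubic moment of symmetric square $L$-functions]{The Cubic Moment of Maass Form Symmetric Square $L$-Functions via Gauss Sum Reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

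\begin{abstract}
Balkanova and Frolenkov recently evaluated the cubic moment of central values of Maass form symmetric square $L$-functions in a window of length $G$ around $T$, with error $O(T^{4+\epsilon}G^{-5/2})$. We give a short proof of their formula with the smaller error $O(T^{7/2+\epsilon}G^{-2})$. This lowers the admissible length from $T^{6/7+\epsilon}$ to $T^{5/6+\epsilon}$. The proof rests on an exact formula for the twisted second moment, derived from the reciprocity law for quadratic Gauss sums. The corresponding bound for the sum of the absolute values of the cubes is obtained only under the hypothesis that the central values are non-negative.
\end{abstract}

\maketitle

\section{Introduction}

Sharp upper bounds for the second moment of symmetric square $L$-functions go back to Luo and Sarnak \cite{LS} in the spectral aspect and to Iwaniec and Michel \cite{IM} in the level aspect. Asymptotic formulas were later found on average over the weight. Khan \cite{Kh} treated the twisted second moment, Das and Khan \cite{DK} the cubic moment, and Balkanova and Frolenkov \cite{BF1} enlarged the range of twists in Khan's formula.

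For Maass forms one asks how short the spectral window $|t_j-T|\ll G$ can be. Khan and Young \cite{KY} reached $G=T^{1/5+\epsilon}$ for the second moment, and Li reached $G=T^{18/19+\epsilon}$ for the cubic moment (we quote this from \cite[Section 1]{BF2}). Write $L_j(s)=L(\sym^2u_j,s)$ and, for $0<G\ll T^{1-\epsilon}$,
\begin{equation*}
\M_3:=\sum_j e^{-(t_j-T)^2/G^2}\alpha_jL_j(1/2)^3,
\end{equation*}
with the standard notation recalled in Section \ref{sec:prelim}. Balkanova and Frolenkov \cite[Theorem 1.1]{BF2} proved that
\begin{equation}\label{BF}
\M_3=\int_0^\infty te^{-(t-T)^2/G^2}P_6(\log t)\,dt+O\left(\frac{T^{4+\epsilon}}{G^{5/2}}\right)
\end{equation}
for a polynomial $P_6$ of degree six. We give a simpler proof, which also improves the error term.

\begin{thm}\label{thm:3}
There is a polynomial $P_6$ of degree six, with leading coefficient $\frac{2\zeta(3/2)}{45\pi^2\zeta(3)}$, such that for $0<G\ll T^{1-\epsilon}$
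\begin{equation}\label{3mom}
\M_3=\int_0^\infty te^{-(t-T)^2/G^2}P_6(\log t)\,dt+O\left(\frac{T^{7/2+\epsilon}}{G^{2}}\right).
\end{equation}
In particular, $\M_3\ll T^{1+\epsilon}G$ for $G\gg T^{5/6}$. If the values $L_j(1/2)$ are non-negative, then in the same range
\begin{equation}\label{abs}
\sum_{T<t_j\le T+G}|L_j(1/2)|^3\ll T^{1+\epsilon}G.
\end{equation}
\end{thm}

\begin{rem}\label{rem:sign}
In \cite[Theorem 1.1]{BF2} the bound \eqref{abs} is stated for $G\gg T^{6/7+\epsilon}$ as a consequence of \eqref{BF}, with no hypothesis and no further argument. However, $\M_3$ is a signed sum, and the deduction needs control of its negative terms. The inequality $L_j(1/2)\ge0$ follows from the Riemann hypothesis for $L_j$ and, as far as we know, is otherwise open. We have therefore made the hypothesis explicit, and \emph{we do not prove \eqref{abs} without it}. Everything else in this paper is unconditional.
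\end{rem}

As in \cite{BF2}, the cubic moment is deduced from the twisted second moment. We use the test function $h_z(t)=W_z(t)/(t\tanh\pi t)$, where
\begin{equation*}
W_z(t)=\left(e^{-(t-T)^2/G^2}+e^{-(t+T)^2/G^2}\right)(t^2+400)^{(1+z)/2}\prod_{n=0}^{20}\frac{t^2+n^2/4}{t^2+400}.
\end{equation*}
It is an even substitute for $t^ze^{-(t-T)^2/G^2}$; the insertion of zeros is a familiar device (cf.\ \cite{Mot}). Put
\begin{equation*}
J(z)=\frac{2}{\pi^2}\int_0^\infty t^{1+z}e^{-(t-T)^2/G^2}dt,\qquad
\gamma(z)=\pi^{-3z/2}\frac{\Gamma(1/4+z/2)}{\Gamma(1/4)},
\end{equation*}
\begin{equation*}
\A_r(z_1,z_2)=\gamma(z_1)\gamma(z_2)\prod_{1\le i\le j\le2}\zeta(1+z_i+z_j)
\sum_{r_1r_2r_3=r}\frac{\mu^2(r_1)}{(r_1r_3)^{1/2+z_1}(r_1r_2)^{1/2+z_2}}.
\end{equation*}
Fix a small $\delta>0$, and let $\TT$ be the torus $|z_1|=\delta$, $|z_2|=2\delta$.

\begin{thm}\label{thm:2}
For $1\le G\ll T^{1-\epsilon}$, $0\le\Re z\le2$ and all $r\ge1$ we have
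\begin{multline}\label{2mom}
\sum_j\alpha_jh_z(t_j)\lambda_j(r^2)L_j(1/2)^2=\frac{4}{(2\pi i)^2}\int_{\TT}\A_r(z_1,z_2)J(z+z_1+z_2)\frac{dz_1dz_2}{z_1z_2}\\
+O\left(e^{|z|}T^{\Re z}(rT)^{\epsilon}\left(T+\frac{rT^2}{G^2}\right)\right).
\end{multline}
\end{thm}

The error term improves on that of \cite[Theorem 1.2]{BF2} when $r>G$, which is the range that governs the cubic moment. We claim no improvement for smaller $r$.

The argument of \cite{BF2} uses an exact formula for the first moment, uniform asymptotics of hypergeometric functions, three Voronoi formulas of half-integral weight and stationary phase. It also relies on the evaluation of the off-diagonal main terms in \cite{BF1}. Two observations replace all of this. First, after the Kuznetsov formula and Poisson summation, the off-diagonal term is a sum of quadratic Gauss sums. Their reciprocity law makes it possible to sum over the modulus exactly, without evaluating them. The result is a sum of products of two Zagier $L$-series (Lemma \ref{lem:exact}), which we estimate in absolute value. Second, the three off-diagonal main terms need not be computed. Their coefficients do not depend on the test function, so the functional equation of $L_j$ determines them from the diagonal.

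The closest antecedent of the first step is \cite{KY}. There, for $r=1$, Poisson summation in both variables and then in the modulus gives an upper bound in terms of quadratic Dirichlet $L$-functions. Lemma \ref{lem:exact} is an exact, twisted form of that idea; see also \cite{Nel} for a related approach through periods. The principle that functional equations permute polar terms is familiar from multiple Dirichlet series \cite{DGH}, and our main terms have the shape predicted by \cite{CFKRS}.

Section \ref{sec:prelim} lists the classical results that we quote and proves three lemmas. In Section \ref{sec:2mom} we apply the Kuznetsov formula, and in Section \ref{sec:dual} we transform and estimate the off-diagonal term. Theorems \ref{thm:2} and \ref{thm:3} are proved in Sections \ref{sec:proof2} and \ref{sec:proof3}.

\section{Notations and preliminaries}\label{sec:prelim}

We write $X\preccurlyeq Z$ for $X\ll_\delta(rT)^{O(\delta)}Z$, where the constant in $O(\delta)$ is absolute. The exponent $N$ is arbitrarily large, and $e(x)=e^{2\pi ix}$. Until Section \ref{sec:proof3} we assume that $1\le G\ll T^{1-\epsilon}$ and $-1\le\Re z\le3$. Put
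\begin{equation*}
U=T/G,\qquad Y=e^{|z|}T^{\Re z},\qquad
D=\{s\ne1:\ 1/2-3\delta<\Re s<9/2,\ |\Im s|<1\}.
\end{equation*}
We identify $(s,u)$ with $(z_1,z_2)$ through $s=1/2+z_1$, $u=1/2+z_2$, so that $\TT\subset D^2$.

Let $u_j$ run over an orthonormal basis of Hecke--Maass cusp forms for $SL_2(\mathbb Z)$, with spectral parameters $t_j>1$, Hecke eigenvalues $\lambda_j(n)$ and first Fourier coefficients $\rho_j(1)$. Put $\alpha_j=|\rho_j(1)|^2/\cosh\pi t_j$. It is standard that
\begin{equation}\label{basic}
\lambda_j(n)\ll n^{1/2+\epsilon},\qquad \alpha_j\gg t_j^{-\epsilon},\qquad \sum_{t_j\le X}\alpha_j\ll X^2.
\end{equation}
The function $L_j(s)=\zeta(2s)\sum_n\lambda_j(n^2)n^{-s}$ is entire, and
\begin{equation*}
\Lambda_j(z)=\gamma(z)\frac{\Gamma(1/4+z/2+it_j)\Gamma(1/4+z/2-it_j)}{|\Gamma(1/4+it_j)|^2}L_j(1/2+z)
\end{equation*}
is entire and even. For $|\Re z|\le4\delta$ the convexity bound and Stirling's formula give
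\begin{equation}\label{convex}
L_j(1/2+z)\ll e^{|z|}t_j^{1/2+5\delta},\qquad
\Lambda_j(z)=\gamma(z)t_j^zL_j(1/2+z)+O\bigl(e^{|z|}t_j^{-3/2+9\delta}\bigr),
\end{equation}
since the terms of order $1/t_j$ in the two gamma factors cancel. From the definition of $h_z$, for $t\ge1$,
\begin{equation}\label{happrox}
h_z(t)=t^z\left(e^{-(t-T)^2/G^2}+O\bigl(e^{|z|}T^{-2}(1+t/T)^{-N}\bigr)\right).
\end{equation}

For square-free $d$ let $\chi_d$ be the primitive character attached to $\mathbb Q(\sqrt d)$. We use two classical mean values:
\begin{equation}\label{means}
\int_{-X}^X|\zeta(s+it)|^4dt\ll X^{1+O(\delta)},\qquad
\sum_{|d|\le X}|L(s,\chi_d)|^2\ll X^{1+O(\delta)}.
\end{equation}
The first holds for $|s-1/2|\le2\delta$. The second holds locally uniformly in $D$; it goes back to Jutila \cite{Jut}, and follows from \cite[Theorem 2]{HB} and the functional equation.

Put $\Gamma_\pm(w)=(2\pi)^{-w}\Gamma(w)e^{\pm\pi iw/2}$. Let $\psi$ have period $c$, and let $\hat\psi(k)=\sum_{m\Mod c}\psi(m)e(km/c)$. The series $\sum_{m\ge1}\psi(m)m^{-v}$ is entire except for a simple pole at $v=1$ with residue $\hat\psi(0)/c$. By Hurwitz's formula, its continuation to $\Re v<0$ is
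\begin{equation}\label{Hurwitz}
c^{-v}\sum_\pm\Gamma_\mp(1-v)\sum_{k\ge1}\hat\psi(\pm k)k^{v-1}.
\end{equation}

We state the reciprocity law for Gauss sums \cite[Theorem 1.2.2]{BEW} in terms of mean values of periodic functions: for rational $\xi\ne0$ and $\theta$,
\begin{equation}\label{Schaar}
\mean_{x\in\mathbb Z}e(\xi x^2+\theta x)=e\left(\frac{\sgn\xi}{8}\right)\sqrt{2|\xi|}\,\mean_{n\in\mathbb Z}e\left(-\frac{(n-\theta)^2}{4\xi}\right).
\end{equation}
Define
\begin{gather*}
\G(a,k;c)=\sum_{x\Mod c}e\left(\frac{ax^2+kx}{c}\right),\\
\varrho_q(\Delta)=\#\{B\Mod{2q}:B^2\equiv\Delta\Mod{4q}\},\qquad
\upsilon_q(\Delta)=\sum_{d|q}\mu(q/d)\varrho_d(\Delta).
\end{gather*}
Thus $\varrho_q(\Delta)$ is the number of roots modulo $q$ of any monic integral quadratic polynomial of discriminant $\Delta$.

\begin{lem}\label{lem:Gauss}
Let $a,b,k\in\mathbb Z$, $c,q\ge1$ and $A=aq-bc\ne0$. Then
\begin{equation}\label{recip}
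\G(a,k;c)=e\left(\frac{\sgn A}{8}-\frac{k^2q}{4Ac}\right)\sqrt{\frac{c}{2|A|q}}
\sum_{B\Mod{2A}}\G(b,B;q)e\left(\frac{kB}{2A}-\frac{cB^2}{4Aq}\right).
\end{equation}
Moreover, for all integers $B,n$,
\begin{equation}\label{Byk}
\frac1q\sumstar_{b\Mod q}\G(b,B;q)e(\bar bn/q)=\upsilon_q(B^2-4n).
\end{equation}
\end{lem}

\begin{proof}
Write $a/c=b/q+A/(cq)$ and $e(bx^2/q)=q^{-1}\sum_{B\Mod q}\G(b,B;q)e(-Bx/q)$. Apply \eqref{Schaar} with $\xi=A/(cq)$, $\theta=k/c-B/q$, and rename $B+nq$ as $B$. This gives
\begin{equation*}
\G(a,k;c)=e\left(\frac{\sgn A}{8}\right)\sqrt{\frac{2|A|c}{q}}\,
\mean_{B\in\mathbb Z}\G(b,B;q)e\left(-\frac{cq}{4A}\Bigl(\frac Bq-\frac kc\Bigr)^2\right).
\end{equation*}
Since $A\equiv-bc\Mod q$, the shift $x\mapsto x+c$ shows that $\G(b,B+2A;q)=\G(b,B;q)e(c(B+A)/q)$. Hence the function being averaged has period $2A$, and \eqref{recip} follows.

The identity \eqref{Byk} is well known from work of Kuznetsov and Bykovskii (cf.\ \cite{SY}). Substituting $x\mapsto\bar bx$ and evaluating the Ramanujan sum, we see that its left side is
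\begin{equation*}
\frac1q\sum_{x\Mod q}\ \sumstar_{b\Mod q}e\left(\frac{\bar b(x^2+Bx+n)}{q}\right)=\sum_{d|q}\mu(q/d)\varrho_d(B^2-4n).\qedhere
\end{equation*}
\end{proof}

For $\Delta\in\mathbb Z$, $x\in\mathbb Q$ and $\Re s>2$ let
\begin{equation*}
\Zag_\Delta(s,x)=\frac{\zeta(2s)}{\zeta(s)}\sum_{\substack{A\ge1\\Ax\in\mathbb Z}}\frac{S_A}{A^s},\qquad
S_A=\sum_{\substack{B\Mod{2A}\\B^2\equiv\Delta\Mod{4A}}}e(Bx/2).
\end{equation*}
The case $x=0$ is Zagier's series $\Zag_\Delta(s)=\zeta(2s)\sum_q\upsilon_q(\Delta)q^{-s}$ from \cite{Zag}.

\begin{lem}\label{lem:Zag}
Let $q$ be the denominator of $x$. The function $\Zag_\Delta(s,x)$ is holomorphic in $D$, and
\begin{equation}\label{Zag0}
\Zag_0(s,x)=\zeta(2s-1)q^{1-2s}\prod_{p|q}\frac{1+p^{s-1}}{1+p^{-s}}.
\end{equation}
Locally uniformly for $(s,u)\in D^2$,
\begin{equation}\label{Zagmean}
\sum_{0<|\Delta|\le X}|\Zag_\Delta(s)\Zag_\Delta(u,x)|\ll q^{\delta-\Re u}X^{1+O(\delta)}.
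\end{equation}
\end{lem}

\begin{proof}
Let $\Delta=0$ and write $A=A_1A_2^2$ with $A_1$ square-free. Then $B$ runs over the multiples of $2A_1A_2$, so $S_A=A_2$ if $q|A_1A_2$, and $S_A=0$ otherwise. The sum over $A_2$ equals $\zeta(2s-1)(q/(q,A_1))^{1-2s}$, and summing over $A_1$ gives \eqref{Zag0}.

Now let $\Delta=dm^2\ne0$ with $d$ square-free. Suppose that a monic quadratic polynomial of discriminant $\Delta$ vanishes modulo $p^j$ at an integer. That integer lies within $p$-adic distance $\min(p^{-j/2},p^{-j}|\Delta|_p^{-1/2})$ of one of the two roots in $\overline{\mathbb Q}_p$. Hence
\begin{equation}\label{roots}
\varrho_{p^j}(\Delta)\le2\min(p^{j/2},|m|_p^{-1}).
\end{equation}
Put $M=2q|\Delta|$, and write $A=A'A''$ with $A'|M^\infty$ and $(A'',M)=1$. The factor $e(Bx/2)$ depends only on $B$ modulo $2q$, so $S_A=S_{A'}\varrho_{A''}(\Delta)$ by the Chinese remainder theorem. Also $\varrho_{p^j}(\Delta)=1+\chi_d(p)$ for $p\nmid M$ and $j\ge1$ (we may assume $\Delta\equiv0,1\Mod4$). Therefore
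\begin{equation*}
\Zag_\Delta(s,x)=L(s,\chi_d)\prod_{p|M}\frac{1-\chi_d(p)p^{-s}}{1+p^{-s}}\sum_{q|A|M^\infty}\frac{S_A}{A^s}.
\end{equation*}
In the last sum $|S_A|\le\varrho_A(\Delta)\ll M^\epsilon\min(\sqrt A,m)$ by \eqref{roots}. This gives the continuation and the bound $\Zag_\Delta(u,x)\ll M^\delta q^{-\Re u}m|L(u,\chi_d)|$. Using $\min(\sqrt A,m)\le A^{1/2-4\delta}m^{8\delta}$ instead, we get $\Zag_\Delta(s)\ll|\Delta|^{5\delta}|L(s,\chi_d)|$. By Cauchy's inequality and \eqref{means}, the left side of \eqref{Zagmean} is $\ll q^{\delta-\Re u}X^{O(\delta)}\sum_{m\le\sqrt X}m\cdot X/m^2$.
\end{proof}

The test function will enter through the transforms
\begin{equation*}
g(v)=\frac1{\pi^2}\int_{-\infty}^\infty W_z(t)e^{2itv}dt,\qquad
\Hf(w)=\int_{-\infty}^\infty g(v)\eta(v)^{-w}dv,\qquad \eta(v)=2\cosh v-2.
\end{equation*}

\begin{lem}\label{lem:H}
The function $\Hf(w)$ is holomorphic for $-20<\Re w<1/2$ and vanishes at the integers in this strip. On a line $\Re w=-\sigma$ in the strip, and for fixed $\nu\ge0$,
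\begin{equation}\label{Hnorm}
\|(1+|w|)^\nu\Hf\|_\infty+\|(1+|w|)^\nu\Hf\|_2\ll YTG^{-2\sigma}U^\nu.
\end{equation}
Furthermore, $\Hf$ is meromorphic for $-20<\Re w<1$. We have $g(0)=J(z)+O(YT)$ and, for $\delta\le|\xi|\le3\delta$,
\begin{equation}\label{Hmain}
\Hf(1/2-\xi)=2^{1-2\xi}\Gamma(2\xi)\cos(\pi\xi)\left(J(z-2\xi)+O(YT^{1+6\delta})\right).
\end{equation}
\end{lem}

\begin{proof}
For $|\Im t|\le10$ the function $W_z$ is even and holomorphic, and
\begin{equation}\label{Wbound}
W_z^{(j)}(t)\ll YTG^{-j}\left(1+\bigl||\Re t|-T\bigr|/G\right)^{-N}.
\end{equation}
(For $|\Re t|\le T/2$ the Gaussians are smaller than any power of $T$.) Moving the line to $\Im t=10\sgn v$ and integrating by parts, we get
\begin{equation*}
g^{(j)}(v)\ll YT^{1+j}G(1+G|v|)^{-N}e^{-20|v|}.
\end{equation*}
For $v>0$ take $\eta$ as the variable, so that $\eta\partial_\eta=\tanh(v/2)\partial_v$. Then $\Hf(w)=\int_0^\infty g_1\eta^{-w}d\eta/\eta$ with $g_1=2g(v)\tanh(v/2)$, and for integers $\nu\ge0$
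\begin{equation*}
(\eta\partial_\eta)^\nu g_1\ll YTU^\nu\,Gv(1+Gv)^{-N}e^{-20v}.
\end{equation*}
Since $v^2\le\eta\le v^2e^v$, the norms of $\eta^\sigma(\eta\partial_\eta)^\nu g_1$ in $L^1(d\eta/\eta)$ and $L^2(d\eta/\eta)$ are $\ll YTG^{-2\sigma}U^\nu$. Partial integration and Plancherel's theorem give \eqref{Hnorm} for integral $\nu$, and H\"older's inequality extends it to real $\nu$. By Fourier inversion, $\int g(v)e^{nv}dv=\pi^{-1}W_z(in/2)=0$ for integers $|n|<20$. Expanding the powers of $\eta$ gives the zeros of $\Hf$.

For $0<\Re w<1/2$, writing $\eta=e^v(1-e^{-v})^2$ and using the beta integral, we have
\begin{equation*}
\Hf(w)=\frac{2\Gamma(1-2w)}{\pi^2}\int_{-\infty}^\infty W_z(t)\frac{\Gamma(w+2it)}{\Gamma(1-w+2it)}dt.
\end{equation*}
This continues $\Hf$ to $\Re w<1$. The quotient of gamma functions is $(2it)^{2w-1}(1+O(1/|t|))$, so \eqref{happrox} and \eqref{Wbound} give \eqref{Hmain}. They also give the formula for $g(0)$.
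\end{proof}

\section{The second twisted moment}\label{sec:2mom}

The function $h_z$ is even, holomorphic for $|\Im t|<1$ and rapidly decreasing. With $\tau_{it}(n)=\sum_{ab=n}(a/b)^{it}$, the Kuznetsov formula \cite[Theorem 16.3]{IK} states that
\begin{multline}\label{Kuz}
\sum_j\alpha_jh_z(t_j)\lambda_j(m^2)\lambda_j(n^2)+\frac1\pi\int_{-\infty}^\infty\frac{\tau_{it}(m^2)\tau_{it}(n^2)}{|\zeta(1+2it)|^2}h_z(t)dt\\
=\mathbf 1_{m=n}\,g(0)+\sum_{c\ge1}\frac{S(m^2,n^2;c)}{c}H\left(\frac{mn}{c}\right).
\end{multline}
Here, by the Mehler--Sonine integral,
\begin{equation*}
H(y)=\frac{2i}{\pi}\int_{-\infty}^\infty J_{2it}(4\pi y)\frac{th_z(t)}{\cosh\pi t}dt=2\int_{-\infty}^\infty g(v)\cos(4\pi y\cosh v)dv.
\end{equation*}
It follows that
\begin{equation}\label{HMellin}
H(y)=\sum_\pm\frac{e(\pm2y)}{2\pi i}\int_{(-3/2)}\Gamma_\pm(w)\Hf(w)y^{-w}dw.
\end{equation}
Indeed, $2\cos(4\pi y\cosh v)=\sum_\pm e(\pm2y)e(\pm y\eta)$. Take $x=2\pi y\eta e^{\mp i\theta}$ in $e^{-x}=\frac1{2\pi i}\int_{(1/4)}\Gamma(w)x^{-w}dw$, integrate against $g$, and let $\theta\uparrow\pi/2$. The line can then be moved to the left, because the zeros of $\Hf$ cancel the poles of $\Gamma$.

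Consider the entire function
\begin{equation*}
\M_2(r;s,u;z)=\sum_j\alpha_jh_z(t_j)\lambda_j(r^2)L_j(s)L_j(u).
\end{equation*}
We begin in the part of $D^2$ where
\begin{equation}\label{initial}
\Re s>4,\qquad\Re u>4,\qquad s\ne u.
\end{equation}
In the Hecke relation $\lambda_j(r^2)\lambda_j(n^2)=\sum_{d|(r^2,n^2)}\lambda_j(r^2n^2/d^2)$ write $d=r_1r_2^2$ with $r_1$ square-free, as in \cite{BF2}. Since $d|n^2$ if and only if $r_1r_2|n$,
\begin{equation*}
\lambda_j(r^2)\sum_n\frac{\lambda_j(n^2)}{n^u}=\sum_{r_1r_2r_3=r}\frac{\mu^2(r_1)}{(r_1r_2)^u}\sum_n\frac{\lambda_j((r_1r_3n)^2)}{n^u}.
\end{equation*}
The same holds for $\tau_{it}$. Hence \eqref{Kuz} gives, with absolute convergence,
\begin{multline}\label{afterKuz}
\M_2(r;s,u;z)+\E\\=\zeta(2s)\zeta(2u)\sum_{r_1r_2r_3=r}\frac{\mu^2(r_1)}{(r_1r_2)^u}\left(\frac{\zeta(s+u)}{(r_1r_3)^s}g(0)+\Sigma(r_1r_3)\right),
\end{multline}
where
\begin{gather*}
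\Sigma(r)=\sum_{c,m,n\ge1}\frac{S(m^2,r^2n^2;c)}{cm^sn^u}H\left(\frac{rmn}{c}\right),\\
\E=\frac1\pi\int_{-\infty}^\infty\frac{\tau_{it}(r^2)h_z(t)}{\zeta(1+2it)\zeta(1-2it)}\prod_{v\in\{s,u\}}\zeta(v)\zeta(v+2it)\zeta(v-2it)\,dt.
\end{gather*}

\begin{lem}\label{lem:Eis}
The function $\E$ continues meromorphically to $D^2$, and $\E\preccurlyeq Y(T+r)$ on $\TT$.
\end{lem}

\begin{proof}
As $\Re s$ and $\Re u$ decrease through $1$, the poles $t=\pm i(s-1)/2$ and $t=\pm i(u-1)/2$ cross the real line. The continuation is therefore the same integral plus constant multiples of the residues at these points. On $\TT$ we have $|s-u|\ge\delta$, so each residue is $O_\delta(|\tau_{it}(r^2)h_z(t)|)$ with $t=\pm i/4+O(\delta)$. This is $O(Yr)$. On the real line $h_z(t)\ll Y(1+|t|/T)^{-N}$ and $1/\zeta(1+2it)\ll\log(2+|t|)$. So the integral is $\preccurlyeq YT$ by \eqref{means}.
\end{proof}

To transform $\Sigma(r)$, put
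\begin{equation*}
K(m,n)=S(m^2,r^2n^2;c)e\left(\frac{2rmn}{c}\right)=\sumstar_{a\Mod c}e\left(\frac{a(m+\bar arn)^2}{c}\right).
\end{equation*}
The substitution $x=m+\bar arn$ shows that
\begin{equation}\label{Khat}
\hat K(k,l):=\sum_{m,n\Mod c}K(m,n)e\left(\frac{km+ln}{c}\right)=c\sumstar_{\substack{a\Mod c\\al\equiv kr\Mod c}}\G(a,k;c).
\end{equation}
Together with \eqref{Byk}, it also shows that the mean of $K(m,n)$ over $m$ is $\upsilon_c(0)$. By \eqref{HMellin},
\begin{equation*}
\Sigma(r)=\frac1{2\pi i}\int_{(-3/2)}\frac{\Hf(w)}{r^w}\sum_\pm\Gamma_\pm(w)\sum_{c\ge1}c^{w-1}\sum_{m,n\ge1}\frac{K(\pm m,n)}{m^{s+w}n^{u+w}}\,dw.
\end{equation*}
We move the line to $\Re w=-9/2$. To justify this, express the inner sum through Hurwitz zeta functions and use $|K|\le c$. Away from the poles, and up to a fixed power of $|w|$, the $c$th term is
\begin{equation*}
\ll c^{\Re w}\bigl(1+c^{1-\Re(s+w)}\bigr)\bigl(1+c^{1-\Re(u+w)}\bigr)\log^22c\ll c^{-3/2}\log^22c
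\end{equation*}
throughout the strip. We cross simple poles at $w=1-s$ and $w=1-u$, and obtain
\begin{equation}\label{polar}
\Sigma(r)=\beta_1(r)\Hf(1-s)+\beta_2(r)\Hf(1-u)+\Sigma_1(r),
\end{equation}
where $\Sigma_1(r)$ is the new integral and
\begin{equation}\label{beta1}
\beta_1(r)=r^{s-1}\zeta(1+u-s)\frac{\zeta(2s-1)}{\zeta(2s)}\sum_\pm\Gamma_\pm(1-s).
\end{equation}
Of $\beta_2(r)$ we only need to know that it is a function of $r,s,u$ alone.

On the new line apply \eqref{Hurwitz} in both $m$ and $n$. Using \eqref{Khat} and $\hat K(-k,-l)=\hat K(k,l)$, we find that
\begin{equation}\label{Sigma1}
\Sigma_1(r)=\sum_{c,l\ge1}\sum_{k\ne0}\frac{|k|^{s-1}l^{u-1}}{c^{s+u}}\,\Xi\left(\frac{rc}{kl}\right)\sumstar_{\substack{a\Mod c\\al\equiv kr\Mod c}}\G(a,k;c).
\end{equation}
Here, for $y>0$ and with $\omega_0,\omega_1,\omega_2$ denoting signs,
\begin{gather}
\Xi(\pm y)=\frac1{2\pi i}\int_{(-9/2)}\Phi_\pm(w)\Hf(w)y^{-w}dw,\label{Xi}\\
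\Phi_\pm(w)=\sum_{\omega_0\omega_1\omega_2=\pm}\Gamma_{\omega_0}(w)\Gamma_{\omega_1}(1-s-w)\Gamma_{\omega_2}(1-u-w).\notag
\end{gather}

\section{Evaluation of $\Sigma_1(r)$}\label{sec:dual}

Formula \eqref{Xi} defines $\Xi$ for all $(s,u)\in D^2$. Put $F(0)=0$ and
\begin{equation*}
F(y)=|y|^{1/2-s-u}\,\Xi(y)\,e\left(\frac{\sgn y}{8}-\frac1{4y}\right),\qquad
\hat F(\lambda)=\int_{-\infty}^\infty F(y)e(-\lambda y)dy.
\end{equation*}
By Lemma \ref{lem:H}, the product $\Phi_\pm\Hf$ is holomorphic and rapidly decreasing in the strip $-20<\Re w<\min(1/2,1-\Re s,1-\Re u)$. Move the line in \eqref{Xi} to $\Re w=-37/2$ if $|y|\le1$, and to $\Re w=1/2-\max(\Re s,\Re u)$ otherwise. This gives, for $j=0,1,2$ and locally uniformly in $D^2$,
\begin{equation}\label{Fcrude}
F^{(j)}(y)\ll YT^{O(1)}\min\left(|y|,\ |y|^{-j-\min(\Re s,\Re u)}\right).
\end{equation}
In particular $F\in C^2(\mathbb R)$. In the range \eqref{initial} we have $\hat F(\lambda)\ll YT^{O(1)}(1+|\lambda|)^{-2}$, and Poisson summation applies to $F$.

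\begin{lem}\label{lem:exact}
In the range \eqref{initial},
\begin{equation}\label{exact}
\zeta(2s)\zeta(2u)\Sigma_1(r)=\frac{r^{s+2u-2}}{\sqrt2}\sum_{f\ge1}f^{1-s-u}\sum_{\Delta\in\mathbb Z}\Zag_\Delta(s)\Zag_\Delta\Bigl(u,\frac fr\Bigr)\hat F\left(\frac{f^2\Delta}{4r^2}\right).
\end{equation}
\end{lem}

\begin{proof}
If $(a,c)=d$, then $\G(a,k;c)$ vanishes unless $d|k$, when it equals $d\,\G(a/d,k/d;c/d)$. So dropping the condition $(a,c)=1$ multiplies \eqref{Sigma1} by $\zeta(u)$. The resulting series converges absolutely, since $\Xi(y)\ll YT^{O(1)}|y|^{9/2}$ and $|\G|\le c$.

Write $kr=al-b_0c$. Adding $c$ to $a$ adds $l$ to $b_0$, so we may choose the representative $a$ by requiring $0\le b_0<l$. Put
\begin{equation*}
f=(b_0,l),\qquad l=fq,\qquad b_0=fb,\qquad A=aq-bc=kr/f.
\end{equation*}
The sum now runs over $f,q\ge1$, reduced residues $b$ modulo $q$, integers $A\ne0$ with $r|fA$, and $c\ge1$ with $c\equiv-A\bar b\Mod q$. With $y=rc/(kl)$ we have
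\begin{equation*}
\frac{k^2q}{Ac}=\frac1y,\qquad \frac kA=\frac fr,\qquad Aq=\frac{klr}{f^2}.
\end{equation*}
By \eqref{recip}, the summand therefore equals
\begin{equation*}
\frac{fr^{s+u-1}}{\sqrt2\,|k|^{1+u}l^{1+s}}F\left(\frac{rc}{kl}\right)\sum_{B\Mod{2A}}\G(b,B;q)e\left(\frac{fB}{2r}-\frac{cB^2}{4Aq}\right).
\end{equation*}
This expression and the congruence for $c$ are invariant under $(A,k,c)\mapsto(-A,-k,-c)$. As $F(0)=0$, we may take $A\ge1$ and let $c$ run over its whole progression in $\mathbb Z$. Fix $0\le B<2A$. By Poisson summation,
\begin{equation*}
\sum_{c\equiv-A\bar b\Mod q}F\left(\frac{rc}{kl}\right)e\left(-\frac{cB^2}{4Aq}\right)=\frac{kl}{rq}\sum_{C\in\mathbb Z}e\left(\frac{\bar bAC}{q}\right)\hat F\left(\frac{f^2\Delta}{4r^2}\right),
\end{equation*}
where $\Delta=B^2-4AC$. Summing over $b$ by \eqref{Byk}, and substituting $k=fA/r$ and $l=fq$, we obtain
\begin{equation*}
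\zeta(u)\Sigma_1(r)=\frac{r^{s+2u-2}}{\sqrt2}\sum_{\substack{f,q,A\ge1\\r|fA}}\ \sum_{0\le B<2A}\ \sum_{C\in\mathbb Z}\frac{\upsilon_q(\Delta)e(fB/2r)}{f^{s+u-1}q^sA^u}\hat F\left(\frac{f^2\Delta}{4r^2}\right).
\end{equation*}
This converges absolutely, because $|\upsilon_q(\Delta)|\le q$. Collecting the terms with a given $\Delta$ proves \eqref{exact}.
\end{proof}

\begin{lem}\label{lem:dual}
There are meromorphic functions $\beta_3(r)$ and $\Rr(r)$ on $D^2$ such that
\begin{equation*}
\zeta(2s)\zeta(2u)\Sigma_1(r)=\beta_3(r)\Hf(3/2-s-u)+\Rr(r)
\end{equation*}
in the range \eqref{initial}. The function $\beta_3(r)$ depends only on $r,s,u$, and $\Rr(r)\preccurlyeq YrU^2$ on $\TT$.
\end{lem}

\begin{proof}
Group the terms of \eqref{exact} with $\Delta=0$ by the denominator $q$ of $f/r$. They contribute $Z\hat F(0)$, where
\begin{equation*}
Z=\frac{r^{u-1}}{\sqrt2}\zeta(s+u-1)\sum_{q|r}q^{s+u-1}\Zag_0(u,1/q)\prod_{p|q}(1-p^{1-s-u}).
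\end{equation*}
By \eqref{Zag0}, $Z$ is meromorphic in $D^2$ and $Z\preccurlyeq1$ on $\TT$. Mellin inversion in \eqref{Xi} gives
\begin{equation*}
\hat F(0)=\Hf(3/2-s-u)\sum_\pm e(\pm1/8)\Phi_\pm(3/2-s-u)+R_0,
\end{equation*}
where $R_0=\int F(y)(1-e(1/(4y)))dy$. The first term, multiplied by $Z$, defines $\beta_3(r)$. We let $\Rr(r)$ be the sum of $ZR_0$ and the terms of \eqref{exact} with $\Delta\ne0$.

By \eqref{Fcrude}, the integral $R_0$ is holomorphic in $D^2$. So is $\hat F(\lambda)$ for $\lambda\ne0$, if we continue it by
\begin{equation}\label{parts}
\hat F(\lambda)=(2\pi i\lambda)^{-j}\int_{-\infty}^\infty F^{(j)}(y)e(-\lambda y)dy,\qquad j=1,2.
\end{equation}
The case $j=2$ gives $\hat F(\lambda)\ll YT^{O(1)}\lambda^{-2}$. In view of \eqref{Zagmean}, the series over $\Delta\ne0$ then converges locally uniformly in $D^2$. This continues $\Rr(r)$.

Now let $(s,u)\in\TT$, and put $\sigma_0=\Re(s+u)-1/2=1/2+O(\delta)$. On a line $\Re w=-\sigma$ with $\sigma$ near $1/2$ or $3/2$, Stirling's formula gives $\Phi_\pm(w)\ll|w|^{\sigma-\sigma_0}$. By Plancherel's theorem and \eqref{Hnorm},
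\begin{equation*}
\left(\int_{-\infty}^\infty\bigl||y|^{-\sigma}(y\partial_y)^j\Xi(y)\bigr|^2\frac{dy}{|y|}\right)^{1/2}\ll YTG^{-2\sigma}U^{j+|\sigma-\sigma_0|}.
\end{equation*}
The corresponding $L^1$ norm satisfies the same bound up to a factor $T^{O(\delta)}$. To see this, apply Cauchy's inequality with $\sigma+\delta$ for $|y|\le1$ and with $\sigma-\delta$ for $|y|>1$. Consequently,
\begin{align*}
\int_{-\infty}^\infty\left(|F'(y)|+\frac{|F(y)|}{|y|}\right)dy
&\ll\int_{-\infty}^\infty\left(\frac{|y\Xi'(y)|+|\Xi(y)|}{|y|^{\sigma_0}}+\frac{|\Xi(y)|}{|y|^{\sigma_0+1}}\right)\frac{dy}{|y|}\\
&\preccurlyeq\frac{YTU}{G}+\frac{YTU}{G^3}\ll YU^2.
\end{align*}
Thus $ZR_0\preccurlyeq YU^2$, and $\hat F(\lambda)\preccurlyeq YU^2/|\lambda|$ by \eqref{parts}. A weighted geometric mean of our two bounds for $\hat F$ gives
\begin{equation*}
\hat F(\lambda)\preccurlyeq YU^2|\lambda|^{-1-\theta},
\end{equation*}
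where $\theta$ is any fixed multiple of $\delta$. Choose $\theta$ larger than the exponent $O(\delta)$ in \eqref{Zagmean}. Since the denominator of $f/r$ is at least $r/f$, the terms with $\Delta\ne0$ contribute
\begin{equation*}
\preccurlyeq YU^2r^{-1/2}\sum_{f\ge1}f^{O(\delta)}\left(\frac fr\right)^{1/2}\frac{r^2}{f^2}\ll YrU^2.\qedhere
\end{equation*}
\end{proof}

\section{Proof of Theorem \ref{thm:2}}\label{sec:proof2}

Combining \eqref{afterKuz} and \eqref{polar} with Lemmas \ref{lem:Eis} and \ref{lem:dual}, we have in the range \eqref{initial}
\begin{equation}\label{four}
\M_2(r;s,u;z)=\kappa_0g(0)+\kappa_1\Hf(1-s)+\kappa_2\Hf(1-u)+\kappa_3\Hf(3/2-s-u)+\Rr.
\end{equation}
The $\kappa_i$ depend only on $r,s,u$, and $\gamma(z_1)\gamma(z_2)\kappa_0=\A_r(z_1,z_2)$. The remainder $\Rr$ is meromorphic in $D^2$ and is $\preccurlyeq Y(T+rU^2)$ on $\TT$. By \eqref{beta1} and Lemma \ref{lem:dual}, every term of \eqref{four} except $\kappa_2\Hf(1-u)$ is already known to be meromorphic in $D^2$. Since $\Hf$ is not identically zero, $\kappa_2$ continues as well, and \eqref{four} holds throughout $D^2$.

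Consider the function
\begin{equation*}
\Nn(z_1,z_2;z)=\gamma(z_1)\gamma(z_2)\M_2(r;1/2+z_1,1/2+z_2;z+z_1+z_2),
\end{equation*}
which is holomorphic for $|z_1|,|z_2|<1/2$. A non-zero holomorphic function cannot vanish on an open subset of $\TT$. Hence, for a dense set of $(z_1,z_2)\in\TT$, all the $\kappa_i$ are regular at the four points $(\pm z_1,\pm z_2)$. At such a point \eqref{four} and Lemma \ref{lem:H} give
\begin{multline}\label{expansion}
\Nn(z_1,z_2;z)=\sum_{\omega_1,\omega_2=\pm}a_{\omega_1,\omega_2}(z_1,z_2)\left(J(z+\omega_1z_1+\omega_2z_2)+O(YT^{1+O(\delta)})\right)\\
+O\left(Y(rT)^{O(\delta)}(T+rU^2)\right).
\end{multline}
The coefficients are independent of $T,G,z$, and $a_{+,+}=\A_r$. We claim that
\begin{equation}\label{symmetry}
a_{\omega_1,\omega_2}(z_1,z_2)=\A_r(\omega_1z_1,\omega_2z_2).
\end{equation}

To prove this we are free to choose the test function. Fix $r,z_1,z_2$, take $z=0$ and $G=T^{3/4}$, and let $T\to\infty$. By \eqref{basic}--\eqref{happrox},
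\begin{equation*}
\Nn(z_1,z_2;0)=\sum_j\alpha_je^{-(t_j-T)^2/G^2}\lambda_j(r^2)\Lambda_j(z_1)\Lambda_j(z_2)+O_r(T^{1+O(\delta)}),
\end{equation*}
and the sum on the right is even in $z_1$ and in $z_2$. Subtract the expansion \eqref{expansion} at $(\omega_1z_1,\omega_2z_2)$ from the one at $(z_1,z_2)$. Since $J(\xi)=2\pi^{-3/2}T^{7/4+\xi}(1+O(T^{-1/4}))$, we get
\begin{equation*}
\sum_\xi b_\xi T^\xi=O(T^{-1/4+O(\delta)}).
\end{equation*}
Here $\xi$ runs over the four distinct numbers $\pm z_1\pm z_2$, and $b_\xi$ is the difference of the coefficients of $J(\xi)$. Apply this at $T,2T,4T,8T$ and invert the Vandermonde matrix of the numbers $2^\xi$. It follows that $b_\xi\ll T^{-1/4+O(\delta)}$, so every $b_\xi$ vanishes. The case $\xi=\omega_1z_1+\omega_2z_2$ is \eqref{symmetry}.

We return to arbitrary $r,T,G,z$. By \eqref{symmetry}, the coefficients in \eqref{expansion} are $\preccurlyeq1$. Therefore
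\begin{equation*}
\Nn(z_1,z_2;z)-\sum_{\omega_1,\omega_2=\pm}\A_r(\omega_1z_1,\omega_2z_2)J(z+\omega_1z_1+\omega_2z_2)\preccurlyeq Y(T+rU^2)
\end{equation*}
uniformly in $r$. By continuity this holds on all of $\TT$. The left side of \eqref{2mom} is
\begin{equation*}
\Nn(0,0;z)=\frac1{(2\pi i)^2}\int_\TT\Nn(z_1,z_2;z)\frac{dz_1dz_2}{z_1z_2},
\end{equation*}
and the four main terms contribute equally to this integral. Their contribution does not depend on $\delta$, so taking $\delta$ small in terms of $\epsilon$ proves \eqref{2mom}. \qed

\section{Proof of Theorem \ref{thm:3}}\label{sec:proof3}

For $G<1$ the formula \eqref{3mom} follows from \eqref{basic} and the convexity bound, so let $G\ge1$. Since $\Lambda_j$ is even,
\begin{equation*}
L_j(1/2)=\frac1{\pi i}\int_{(4\delta)}\Lambda_j(z)e^{z^2}\frac{dz}{z}.
\end{equation*}
Insert this for one of the three factors in $\M_3$. By \eqref{basic}--\eqref{happrox}, replacing $e^{-(t_j-T)^2/G^2}\Lambda_j(z)$ with $\gamma(z)h_z(t_j)L_j(1/2+z)$ costs $O(T^{3/2+O(\delta)})$. We then move the line to $\Re z=2$ and expand $L_j(1/2+z)$, obtaining
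\begin{multline*}
\M_3=\sum_{r\ge1}\frac1{\pi i}\int_{(2)}\frac{\gamma(z)\zeta(1+2z)e^{z^2}}{r^{1/2+z}}\sum_j\alpha_jh_z(t_j)\lambda_j(r^2)L_j(1/2)^2\,\frac{dz}{z}\\+O(T^{3/2+O(\delta)}).
\end{multline*}
Apply Theorem \ref{thm:2}. Its error term is holomorphic in $z$, being the difference of two holomorphic functions. We integrate it over $\Re z=\delta$ if $r\le T$, and over $\Re z=2$ otherwise. Its total contribution is
\begin{equation*}
\ll T^{O(\delta)}\sum_{r\ge1}r^{-1/2+\delta}\min\left(1,\frac{T^2}{r^2}\right)(T+rU^2)\ll T^{3/2+O(\delta)}U^2=\frac{T^{7/2+O(\delta)}}{G^2}.
\end{equation*}

In the main term write $z_3=z$ and $\xi=z_1+z_2+z_3$. Summing over $r=r_1r_2r_3$ gives
\begin{equation*}
\frac8{(2\pi i)^3}\int_{(2)}\int_\TT\A(z_1,z_2,z_3)J(\xi)e^{z_3^2}\frac{dz_1dz_2dz_3}{z_1z_2z_3},
\end{equation*}
where
\begin{equation*}
\A(z_1,z_2,z_3)=\gamma(z_1)\gamma(z_2)\gamma(z_3)\frac{\zeta(3/2+\xi)}{\zeta(3+2\xi)}\prod_{1\le i\le j\le3}\zeta(1+z_i+z_j).
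\end{equation*}
Move the line to $\Re z_3=-1/2+4\delta$. The new integral is $O(T^{1/2+O(\delta)}G)$, which is admissible. The poles crossed are $z_3=0,-z_1,-z_2$, and they lie inside the circle $|z_3|=3\delta$. This proves \eqref{3mom} with
\begin{equation*}
P_6(x)=\frac{16}{\pi^2}\frac1{(2\pi i)^3}\int_{|z_3|=3\delta}\int_\TT\A(z_1,z_2,z_3)e^{z_3^2+x\xi}\frac{dz_1dz_2dz_3}{z_1z_2z_3},
\end{equation*}
which does not depend on $\delta$.

To identify $P_6$, let $Q=z_1z_2z_3(z_1+z_2)(z_1+z_3)(z_2+z_3)$. The function $8Q\A$ is holomorphic near the origin, where it equals $\zeta(3/2)/\zeta(3)$. Expand $8Q\A e^{z_3^2+x\xi}$ in a power series. By invariance under simultaneous rotation of the $z_i$, only terms of total degree six contribute. Thus $P_6$ is a polynomial of degree at most six, and the coefficient of $x^6$ is
\begin{equation*}
\frac{2\zeta(3/2)}{6!\,\pi^2\zeta(3)}\,c_0,
\end{equation*}
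where $c_0$ is the constant term of the Laurent expansion of $\xi^6/Q$ in $|z_1|<|z_2|<|z_3|$. The constant term with respect to $z_1$ is
\begin{equation*}
\frac{6(z_2+z_3)^4}{z_2^2z_3^2}-\frac{(z_2+z_3)^6}{z_2^3z_3^3},
\end{equation*}
so $c_0=36-20=16$. The leading coefficient is therefore $\frac{2\zeta(3/2)}{45\pi^2\zeta(3)}$, in agreement with \cite{BF2}.

Finally, let $G\gg T^{5/6}$. Then $T^{7/2}/G^2\ll TG$, and \eqref{3mom} gives $\M_3\ll T^{1+\epsilon}G$. Since $\alpha_j\gg t_j^{-\epsilon}$, it follows unconditionally that
\begin{equation*}
\sum_{T<t_j\le T+G}|L_j(1/2)|^3\ll T^{1+\epsilon}G+T^\epsilon\sum_{L_j(1/2)<0}\alpha_je^{-(t_j-T)^2/G^2}|L_j(1/2)|^3.
\end{equation*}
If the central values are non-negative, the last sum is empty and \eqref{abs} follows. \qed

\begin{thebibliography}{99}

\bibitem{BF1} O. Balkanova and D. Frolenkov, \emph{Non-vanishing of symmetric square $L$-functions in the weight aspect}, arXiv:2609.09942.

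\bibitem{BF2} O. Balkanova and D. Frolenkov, \emph{Moments and non-vanishing of Maass form symmetric square $L$-functions in short intervals}, arXiv:2609.11119.

\bibitem{BEW} B. C. Berndt, R. J. Evans and K. S. Williams, \emph{Gauss and Jacobi Sums}, Wiley, 1998.

\bibitem{CFKRS} J. B. Conrey, D. W. Farmer, J. P. Keating, M. O. Rubinstein and N. C. Snaith, \emph{Integral moments of $L$-functions}, Proc. London Math. Soc. \textbf{91} (2005), 33--104.

\bibitem{DK} S. Das and R. Khan, \emph{The third moment of symmetric square $L$-functions}, Q. J. Math. \textbf{69} (2018), 1063--1087.

\bibitem{DGH} A. Diaconu, D. Goldfeld and J. Hoffstein, \emph{Multiple Dirichlet series and moments of zeta and $L$-functions}, Compositio Math. \textbf{139} (2003), 297--360.

\bibitem{HB} D. R. Heath-Brown, \emph{A mean value estimate for real character sums}, Acta Arith. \textbf{72} (1995), 235--275.

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

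\bibitem{IM} H. Iwaniec and P. Michel, \emph{The second moment of the symmetric square $L$-functions}, Ann. Acad. Sci. Fenn. Math. \textbf{26} (2001), 465--482.

\bibitem{Jut} M. Jutila, \emph{On the mean value of $L(1/2,\chi)$ for real characters}, Analysis \textbf{1} (1981), 149--161.

\bibitem{Kh} R. Khan, \emph{Non-vanishing of the symmetric square $L$-function at the central point}, Proc. London Math. Soc. \textbf{100} (2010), 736--762.

\bibitem{KY} R. Khan and M. P. Young, \emph{Moments and hybrid subconvexity for symmetric-square $L$-functions}, J. Inst. Math. Jussieu \textbf{22} (2023), 2029--2073.

\bibitem{LS} W. Luo and P. Sarnak, \emph{Quantum ergodicity of eigenfunctions on $PSL_2(\mathbb Z)\backslash\mathbb H^2$}, Publ. Math. IH\'ES \textbf{81} (1995), 207--237.

\bibitem{Mot} Y. Motohashi, \emph{Spectral Theory of the Riemann Zeta-Function}, Cambridge Univ. Press, 1997.

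\bibitem{Nel} P. D. Nelson, \emph{Bounds for twisted symmetric square $L$-functions via half-integral weight periods}, arXiv:1912.06004.

\bibitem{SY} K. Soundararajan and M. P. Young, \emph{The prime geodesic theorem}, J. Reine Angew. Math. \textbf{676} (2013), 105--120.

\bibitem{Zag} D. Zagier, \emph{Modular forms whose Fourier coefficients involve zeta-functions of quadratic fields}, in: Modular Functions of One Variable VI, Lecture Notes in Math. \textbf{627}, Springer, 1977, 105--169.

\end{thebibliography}

\end{document}
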